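\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,theorem}

\newcommand\om{\omega}
\newcommand\m{\mathfrak m}
\newcommand\cK{\mathcal K}
\newcommand\tS{\widetilde S}
\newcommand\bL{\overline\Lambda}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\res{\operatorname{res}}
\newcommand\rank{\operatorname{rank}}
\newcommand\Spec{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}}
\newenvironment{pf}{\paragraph{Proof}}{\unskip\nobreak\quad$\mathrm{QED}$\par\medskip}
\numberwithin{equation}{section}

\title{Unprojection with complexes for non-Gorenstein divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

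\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a divisor in a Gorenstein scheme $X$. We calculate
$\Hom(I_D,\om_X)$ with no Cohen--Macaulay hypothesis on $D$, and give a
closed formula for it that needs no resolution of $D$. We then extend the
Kustin--Miller complex to a free resolution of the whole unprojection
ring, for every $D$. This gives sharp bounds for all the Betti numbers in
Reid's Types II and IV and for the cubic scroll. For every locally
Gorenstein projective $D$ it gives the exact Betti numbers once the
equations of $X$ have large degree. An example shows that no such formula
holds for all reduced $D$.
\end{abstract}

\section{Introduction}

An unprojection starts from a divisor $D$ in a Gorenstein scheme $X$ and
adjoins to $\mathcal O_X$ the rational functions with a simple pole along
$D$. The construction goes back to \cite{KM} and \cite{PR}, and is a
standard source of Fano 3-folds and of birational maps between them, see
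for example \cite{CPR} and \cite{BKR}. When the ring $\mathcal O_D$ is
Gorenstein (Type I), one variable is adjoined, and the complex of
\cite{KM} resolves the new ring (compare \cite{BP}). Reid's Types II, III
and IV (\cite{Ki}, \cite{R}) need several variables, and in Types II and
IV the ring $\mathcal O_D$ is not even Cohen--Macaulay.

Papadakis (\cite{P}, Theorem~3.2) calculated $\Hom(I_D,\om_X)$ from a map
of resolutions when the ideals of $X$ and $D$ are both perfect, and noted
that this leaves out Types II and IV. He later treated the generic cases
of Types II and III (\cite{P2}, \cite{P3}), defined the unprojection ring
in general \cite{P4}, and found the linear equations of Type $\mathrm{II}_1$
and its quadratic equation in codimension four \cite{P5}. Reid \cite{R}
worked out examples of Type IV. In \cite{P2}, Remark~5.2, Papadakis asks
how to construct a resolution of a Type II unprojection; we know of no
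published answer.

We first remove the hypotheses of \cite{P}, Theorem~3.2
(Theorem~\ref{thm!hom}). Over a polynomial ring we then replace the choice
of a map of resolutions by a closed formula (Theorem~\ref{thm!closed}).
It covers Tom, Jerry and non-Cohen--Macaulay divisors alike.

The Hom module accounts only for the linear equations of the unprojection
ring $U$. Our main results, Theorems~\ref{thm!res} and~\ref{thm!main},
concern all its equations and syzygies. We construct a free resolution of
$U$ for every $D$. Suppose that $X=\Spec R$ has codimension $r$, that
$\om_D$ has $l$ generators, and put $\Omega=\bigoplus_{n\ge1}\om_D^n$. If
$D$ is generically Gorenstein and the Rees algebra of $\om_D$ has only
linear and quadratic relations, the ranks in the resolution are the
coefficients of
\[
 (1+u)^lP_R(u)+P_\Omega(u)
 -(1+u)\sum_{i\ge1}\Big(\binom li+b_{i-r-1}\Big)u^{i-1}.
\]
Here $P$ denotes the Poincar\'e series, and the integers $b_j$ depend only
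on $D$. The resolution is minimal for every local complete intersection
with $I_X\subset\m I_D$. The same series gives the exact Betti numbers for
any locally Gorenstein $D\subset\mathbb P^n$, whatever its Rees algebra,
and any projectively Gorenstein $X$ whose equations have large degree.

Section~\ref{sec!types} makes the series explicit for Reid's types, which
answers the question of \cite{P2}. In Section~\ref{sec!final} we show that
a single cubic relation can make a formula of this kind impossible.

\section{Notation}

\paragraph{The pair of ideals}
Throughout, $S$ is a Noetherian ring and $I\subset J$ are ideals of grades
$r\ge1$ and $r+1$. We write $*$ for $\Hom_S(-,S)$ and set
\[
 R=S/I,\quad A=S/J,\quad \om_R=\Ext^r_S(R,S),\quad \om=\Ext_S^{r+1}(A,S),
\]
and $N=\Hom_R(J/I,\om_R)$.

\paragraph{Duality}
Let $\mathfrak a\subset S$ have grade $g$ and let $Y$ be a finite
$S/\mathfrak a$-module. Regard $y\in Y$ as a map $S/\mathfrak a\to Y$. Then
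\begin{equation}\label{eq!dual}
 \Ext^g_S(Y,S)\to\Hom\big(Y,\Ext^g_S(S/\mathfrak a,S)\big),
 \qquad \xi\mapsto(y\mapsto y^*\xi)
\end{equation}
is an isomorphism, because both sides are left exact in $Y$ and they agree
on free $S/\mathfrak a$-modules. In particular
$\Hom(A,\om_R)=\Ext^r(A,S)=0$. Any $f\colon J\to\om_R$ satisfies
$wf(v)=vf(w)=0$ for $v\in I$ and $w\in J$, so it vanishes on $I$. Thus also
$N=\Hom_S(J,\om_R)$.

\section{The Hom module of an arbitrary pair}

Let ${\bf L}\to R$ and ${\bf M}\to A$ be resolutions by finite free
modules with $L_0=M_0=S$, and let $\psi\colon{\bf L}\to{\bf M}$ be a map
of complexes with $\psi_0=1$. For $w\in J$ choose a homotopy $h_w$ on
${\bf M}$ with $dh_w+h_wd=w$. We call
$(\phi,\lambda)\in M_{r+1}^*\oplus L_r^*$ a {\em closed pair} if
$\phi d=0$ and $\phi\psi_{r+1}+\lambda d=0$, and we then put
\[
 s_{\phi,\lambda}(w)=[\,\phi h_w\psi_r+w\lambda\,]\in H^r({\bf L}^*)=\om_R.
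\]

\begin{theorem}\label{thm!hom}
The map $(\phi,\lambda)\mapsto s_{\phi,\lambda}$ is a linear surjection
from the module of closed pairs to $N$. Its kernel consists of the pairs
$(-\chi d,\ \chi\psi_r+\mu d)$ with $\chi\in M_r^*$ and
$\mu\in L_{r-1}^*$. Setting $\res s_{\phi,\lambda}=[\phi]$ gives an exact
sequence
\[
 0\to\om_R\to N\xrightarrow{\,\res\,}\om\to\Ext_S^{r+1}(R,S).
\]
\end{theorem}

\begin{pf}
Let ${\bf H}$ be the complex with $H_i=M_{i+1}\oplus L_i$ and
$d(m,x)=(\psi x-dm,dx)$. Its only homology is $J/I$, in degree zero. By
(\ref{eq!dual}),
\[
 H^r({\bf H}^*)=\Ext^r_S(J/I,S)\cong N.
\]
The cocycles in $H_r^*$ are the closed pairs, and the coboundaries are the
pairs in the statement. The map $R\to J/I$ with $1\mapsto w$ is induced by
the chain map $x\mapsto(h_w\psi x,wx)$ from ${\bf L}$ to ${\bf H}$. The
pullback of $(\phi,\lambda)$ along it is $\phi h_w\psi_r+w\lambda$, so the
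class of $(\phi,\lambda)$ corresponds to $s_{\phi,\lambda}$. The last
assertion is the long exact sequence of the cone.
\end{pf}

Suppose that ${\bf L}$ has length $r$. Then $(\phi,0)$ is closed for every
cocycle $\phi$. So $N$ is generated by $\om_R$ and the elements
$s_\phi=s_{\phi,0}$, which are linear in $\phi$, and is defined by the
{\em linear equations}
\begin{equation}\label{eq!linear}
 s_{\chi d}=[\chi\psi_r],\qquad\chi\in M_r^*.
\end{equation}
When ${\bf M}$ has length $r+1$, this is \cite{P}, Theorem~3.2. For a
non-Cohen--Macaulay example, Reid (\cite{R}, Section~4) obtains such
equations by mapping to a resolution of the normalisation.

Still assuming that ${\bf L}$ has length $r$, let ${\bf E}\to\om$ be a
free resolution. As ${\bf M}^*$ is exact in degrees at most $r$, the
identity of $\om$ lifts to a chain map
$\epsilon_i\colon E_i\to M_{r+1-i}^*$. Its last component
\[
 \varepsilon=\epsilon_{r+1}\colon E_{r+1}\to S
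\]
represents $\om[-r-1]\to\mathrm R\Hom(A,S)\to S$, where the second map is
evaluation at $1$. This is the trace class. It does not depend on $I$, and
under (\ref{eq!dual}) it corresponds, up to sign, to the identity of $\om$.

\begin{lemma}\label{lem!trace}
The extension $0\to\om_R\to N\to\om\to0$ is represented by a chain map
$E_{i+1}\to L_{r-i}^*$ whose last component $E_{r+1}\to L_0^*=S$ is
$\varepsilon$.
\end{lemma}

\begin{pf}
The map $x\mapsto s_{\epsilon_0(x)}$ lifts $E_0\to\om$ to $N$. By
(\ref{eq!linear}), its composite with $E_1\to E_0$ is induced by
$\psi_r^*\epsilon_1$. So $\psi^*\epsilon$ represents the extension, and
$\psi_0=1$.
\end{pf}

\section{A closed formula}

In this section $S=Q[y_0,\dots,y_r]$ for a Noetherian ring $Q$, the ring
$A$ is finite over $Q$, and ${\bf L}$ has length $r$, with matrices
$d_1,\dots,d_r$. For a polynomial ring over a field, Noether normalisation
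provides such coordinates. We do not assume that $A$ is flat over $Q$.

Take new variables $z_0,\dots,z_r$. For a polynomial or a matrix $f$, set
\[
 f^{(i)}=f(y_0,\dots,y_{i-1},z_i,\dots,z_r),\qquad
 \nabla_if=\frac{f^{(i+1)}-f^{(i)}}{y_i-z_i}.
\]
For $0\le j\le r$ define the row vector
\[
 g_j=(-1)^j\,(\nabla_0d_1)\cdots(\nabla_{j-1}d_j)\,
 (\nabla_{j+1}d_{j+1})\cdots(\nabla_rd_r),
\]
which does not involve $J$. Put $A^\vee=\Hom_Q(A,Q)$. We extend
$\eta\in A^\vee$ to a map $Q[y,z]\to S$ by $f(y)a(z)\mapsto f\eta(a)$, and
apply it to vectors entry by entry.

\begin{theorem}\label{thm!closed}
For $\eta\in A^\vee$, the formula
\[
 s_\eta(w)=\Big[\,\eta\Big(\sum_{j=0}^r(\nabla_jw)\,g_j\Big)\Big]\in\om_R,
 \qquad w\in J,
\]
defines an element of $N$. The map $(x,\eta)\mapsto x+s_\eta$ is a
$Q$-linear isomorphism $\om_R\oplus A^\vee\to N$, and the $S$-module
structure is given by
\[
 y_js_\eta-s_{y_j\eta}=[\eta(g_j)].
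\]
\end{theorem}

Products of derivatives or of divided differences of differentials are a
familiar way to map to a Koszul complex; compare Herzog's Koszul cycles
\cite{He}, Hefer forms \cite{An}, and \cite{DM}, \cite{PV} for matrix
factorisations. We verify the version that we need.

\begin{pf}
Let $z_i$ act on $S\otimes_QA$ as $1\otimes y_i$. Let ${\bf M}'$ be the
Koszul complex of this module, with generators $\xi_i$ and
$d\xi_i=y_i-z_i$. It resolves $A$, although its terms need not be free. For
$w\in J$, exterior multiplication by $\sum_j(\nabla_jw)\xi_j$ is a homotopy
$h_w$ for $w(y)-w(z)=w$. We claim that
\[
 \psi_n=\sum_{i_1<\dots<i_n}(\nabla_{i_1}d_1)\cdots(\nabla_{i_n}d_n)\,
 \xi_{i_n}\wedge\dots\wedge\xi_{i_1}
\]
is a chain map ${\bf L}\to{\bf M}'$. Take $j_1<\dots<j_{n-1}$, and put
$j_0=-1$ and $j_n=r+1$. The coefficient of
$\xi_{j_{n-1}}\wedge\dots\wedge\xi_{j_1}$ in $d\psi_n$ is
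\begin{multline*}
 \sum_{p=1}^n(-1)^{n-p}(\nabla_{j_1}d_1)\cdots(\nabla_{j_{p-1}}d_{p-1})
 \big(d_p^{(j_p)}-d_p^{(j_{p-1}+1)}\big)\\
 \times(\nabla_{j_p}d_{p+1})\cdots(\nabla_{j_{n-1}}d_n).
\end{multline*}
This sum telescopes, since
\[
 d_p^{(j)}\,\nabla_jd_{p+1}+(\nabla_jd_p)\,d_{p+1}^{(j+1)}
 =\nabla_j(d_pd_{p+1})=0.
\]
One of the two remaining terms contains $d_1^{(0)}=d_1(z)$, which vanishes
because $I\subset J$. The other is the corresponding coefficient of
$\psi_{n-1}d_n$. This proves the claim.

Consider the spectral sequence
$\Ext^q_S(M'_p,S)\Rightarrow\Ext^{p+q}_S(A,S)$. Its $q$th row is the dual
Koszul complex of the regular sequence $y_i-z_i$ on
$S\otimes_Q\Ext^q_Q(A,Q)$, so it has cohomology only at $p=r+1$. Hence
$H^i({\bf M}'^*)\to\Ext^i_S(A,S)$ is bijective for $i\le r+1$, and
$\om=A^\vee$. Form ${\bf H}$ with ${\bf M}'$ in place of ${\bf M}$. By the
five lemma $H^r({\bf H}^*)\to\Ext^r_S(J/I,S)$ is still bijective, so
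Theorem~\ref{thm!hom} holds for ${\bf M}'$.

Represent $\eta$ by the cocycle
$\phi_\eta(f\,\xi_r\wedge\dots\wedge\xi_0)=(-1)^r\eta(f)$, and let
$\chi_j=\phi_\eta(\xi_j\wedge-)$. Then $\phi_\eta h_w\psi_r$ is the vector
in the statement, so $\eta\mapsto s_\eta$ is a section of $\res$. Also
$\chi_j\psi_r=\eta(g_j)$ and $\chi_jd=y_j\phi_\eta-\phi_{y_j\eta}$, so the
last assertion is (\ref{eq!linear}).
\end{pf}

\begin{exa}
For $J=(y_0,\dots,y_r)$, the new generator is $y_j\mapsto g_j(y,0)$. If $I$
has grade three and is generated by the row $p$ of signed Pfaffians of a
skew matrix $\Phi$ of any odd size, then
\[
 g_j=(-1)^j(\nabla_ap)(\nabla_b\Phi)(\nabla_cp)^t,\qquad
 \{a<b<c\}=\{0,1,2,3\}\setminus\{j\}.
\]
This treats the generic Tom and Jerry of \cite{P} together, and there is
no common factor to remove (compare \cite{P}, Remark~6.1).
\end{exa}

\section{The equations of the unprojection}

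\subsection{The unprojection ring}

From now on $S=\bigoplus_{i\ge0}S_i$ is a graded Gorenstein ring with $S_0$
local; the local case $S=S_0$ is allowed. We write $\m$ for the homogeneous
maximal ideal and $k=S/\m$. The ideals $I$ and $J$ are homogeneous, $I$ is
perfect, and $R$ is Gorenstein. We take ${\bf L}$ and ${\bf E}$ minimal, so
that $L_r=S(-\kappa)$ for some $\kappa$. Identifying $N$ with
$\Hom_R(J/I,R)$, we have
\begin{equation}\label{eq!adj}
 0\to R\to N\to\om(-\kappa)\to0.
\end{equation}

Let $\iota\in N$ be the image of $1$, and let $\Sigma$ be the set of
elements of $R$ that are regular on both $R$ and $A$. Following \cite{P4},
Definition~4.1, the {\em unprojection ring} is the graded ring
\[
 U=V/(\Sigma\hbox{-torsion}),\qquad\hbox{where}\quad
 V=\Sym_R(N)/(\iota-1).
\]
Choose minimal homogeneous generators $e_1,\dots,e_l$ of $\om$ and
homogeneous lifts $s_i\in N$. Then $T_i\mapsto s_i$ makes $U$ a quotient of
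$\tS=S[T_1,\dots,T_l]$. We call the degree in the $T_i$ the {\em weight}.
Let $U_n\subset U$ be the image of the polynomials of weight at most $n$.
The embedding of $N$ in the total quotient ring of $R$ factors through
$U$, so $U_0=R$ and $U_1=N$. The associated graded ring is $R\oplus G$,
where
\[
 G=\bigoplus_{n\ge1}U_n/U_{n-1}
\]
is a quotient of $\Sym_+\om=\bigoplus_{n\ge1}\Sym_A^n\om$ with $G_1=\om$.
We omit shifts of degree when they do not matter.

\subsection{Calculation of $G$}

We say that $J$ is {\em generically Gorenstein} if it is unmixed and $A$ is
Gorenstein at its minimal primes. Assume this for the rest of the section.
Then $\Sigma^{-1}A$ is the total quotient ring of $A$, the module $\om$ is
torsion free, and $\Sigma^{-1}\om\cong\Sigma^{-1}A$.

\begin{defn}
Let $\cK$ be the torsion ideal of $\Sym_A\om$, and set
\[
 \Omega=(\Sym_+\om)/\cK=\bigoplus_{n\ge1}\om^n.
\]
We say that $\om$ has {\em quadratic type} if $\cK$ is generated by its
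part $\cK_2$ of weight two. It has quadratic type {\em off the vertex} if a
power of $\m$ kills $\cK/(\cK_2)$.
\end{defn}

The $\tS$-module $\Omega$ does not depend on $I$. The last condition holds
whenever $\Spec A\setminus\{\m\}$ is Gorenstein. The next lemma extends the
argument with pole orders in \cite{P2}, Lemma~2.5.

\begin{lemma}\label{lem!two}
The map $\Sym_+\om\to\Omega$ factors through $G$, and $G_2=\om^2$.
\end{lemma}

\begin{pf}
First invert $\Sigma$. Then $N/R$ is free over $A$ on the class of some
$s$, and $U=V=R[T]/(wT-s(w):w\in J/I)$. An element of this ideal has the
form $\sum_i(w_iT-s(w_i))T^i$, so the ideal of leading forms is generated
by $(J/I)T$. Therefore $\Sym_+\om\to G$ becomes an isomorphism after
inverting $\Sigma$. This proves the first assertion, and shows that the
kernel of $G\to\Omega$ is $\Sigma$-torsion.

It remains to see that $U/N$ has no $\Sigma$-torsion. Since $JN\subset R$,
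every element of $U/N$ is killed by a power of $J$. So an element killed by
$\sigma\in\Sigma$ lies in $H^0_{\mathfrak c}(U/N)$, where
$\mathfrak c=(J,\sigma)R$. This ideal is $R$ or has grade at least two. As
$N$ is the dual of an $R$-module, $H^1_{\mathfrak c}(N)=0$. Also
$H^0_{\mathfrak c}(U)=0$, hence $H^0_{\mathfrak c}(U/N)=0$.
\end{pf}

\begin{theorem}\label{thm!gr}
We have $G=\Omega$ in each of the following cases.
\begin{enumerate}
\item[(a)] The module $\om$ has quadratic type.
\item[(b)] The ring $S_0$ is a field, $\om$ has quadratic type off the
vertex, and $\kappa$ exceeds a bound that depends only on $J\subset S$.
\end{enumerate}
Whenever $G=\Omega$, the ideal of $U$ in $\tS$ is generated by $I$, the
linear equations, and one equation with leading form $f$ for each $f$ in a
set of forms generating $\cK$.
\end{theorem}

\begin{pf}
By Lemma~\ref{lem!two}, the kernel $Z$ of $G\to\Omega$ is a quotient of
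$\cK/(\cK_2)$. This proves (a).

In case (b), $Z$ is killed by a power of $\m$. If $\dim A=0$ then $\cK=0$,
so assume $\dim A\ge1$. Then $H^1_\m(R)=0$, and $H^0_\m(U)=0$ because $\m$
meets $\Sigma$. Fix finitely many bihomogeneous generators $f$ of $\cK$, of
weight $n(f)$ and of degree $e(f)$ in $\Sym\om$. Local cohomology vanishes
in high degrees, so for large $\kappa$
\begin{equation}\label{eq!van}
 H^1_\m(\om^j)_{e(f)+(n(f)-j)\kappa}=0
 \quad\hbox{for all $f$ and }1\le j<n(f).
\end{equation}
Suppose that some $f$ has nonzero image in $G$, and choose it of least
weight $n$. Then $G_j=\om^j(-j\kappa)$ for $1\le j<n$. The image of $f$ is
a nonzero element of degree $e(f)+n\kappa$ in
$H^0_\m(G_n)\subset H^1_\m(U_{n-1})$. But (\ref{eq!van}) and the filtration
of $U_{n-1}$ show that the last module vanishes in this degree. Hence
$Z=0$.

Finally, the leading forms of the listed equations generate the ideal of
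$R\oplus\Omega$ in $\tS$. The last assertion follows by induction on the
weight.
\end{pf}

\begin{rem}\label{rem!quad}
The quadratic equations can be calculated from the Hom module. Let
$f\in\tS$ represent an element of $\cK_2$, and let $w\in J$ be $R$-regular.
By Lemma~\ref{lem!two} we have $f(s_1,\dots,s_l)\in N$, so the equation
\[
 f\big(s_1(w),\dots,s_l(w)\big)=w\sum_i\lambda_is_i(w)+\lambda_0w^2
\]
has a solution in $R$. As $w$ is $N$-regular, any solution gives the
equation $f(T)=\sum_i\lambda_iT_i+\lambda_0$ of $U$.
\end{rem}

\section{Resolution of the unprojection}

Here $J$ is again any homogeneous ideal of codimension $r+1$ containing
$I$. We regard $k$ as $\tS/(\m,T_1,\dots,T_l)$ and write
$P_Y(u)=\sum_i\dim\Tor_i(Y,k)u^i$. The Tor is taken over $\tS$ for
$Y=U,G,\Omega$, and over $S$ otherwise.

\subsection{The integers $b_j$}

Let $\Lambda$ be the Koszul complex of $T_1,\dots,T_l$, with differential
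$\sum T_i\partial_i$, and let $\bL=\Lambda\otimes k$. We can resolve $k$
over $\tS$ by tensoring $\Lambda$ with an $S$-free resolution of $k$. For
an $S$-module $Y$ on which the $T_i$ act as zero, this gives
\[
 \Tor^{\tS}(Y,k)=\Tor^S(Y,k)\otimes\bL.
\]
Given $S$-linear maps $t_i\colon Y\to\om$, let $T_i$ act on $Y\oplus\om$ by
$(y,e)\mapsto(0,t_iy)$. The same resolution shows that the connecting map
of $0\to\om\to Y\oplus\om\to Y\to0$ is, up to a sign in each bidegree,
\begin{equation}\label{eq!conn}
 \sum_i\Tor^S(t_i,k)\otimes\partial_i.
\end{equation}

\begin{defn}
For $0\le j\le l$, let $b_j$ be the rank of the composite
\[
 \gamma_j\colon\Tor^{\tS}_{r+1+j}(G,k)\to\Tor^{\tS}_{r+1+j}(\om,k)
 \to\Tor^S_{r+1}(\om,k)\otimes\bL^j
 \xrightarrow{\,\varepsilon\otimes1\,}\bL^j,
\]
where the first map comes from $G\to G_1=\om$ and the second is the
projection. For all other $j$, set $b_j=0$.
\end{defn}

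The map $\gamma_j$ vanishes outside weight $j+1$. If $G=\Omega$, then $b_j$
does not depend on $I$. Clearly $b_l=0$ if $G$ has projective dimension at
most $r+l$.

\begin{lemma}\label{lem!b}
If $J$ is generically Gorenstein and $\om$ is a perfect $S$-module, then
$b_j=\binom lj$ for $0\le j<l$.
\end{lemma}

\begin{pf}
Let $B=\Hom_A(\om,\om)\subset\Sigma^{-1}A$, and define
$t_i\colon B\to\om$ by $t_i(b)=be_i$. Since $e_i(be_j)=e_j(be_i)$ in
$G_2=\om^2$, these maps make $B\oplus G$ an $\tS$-module with quotient
$B\oplus\om$. So for $Y=B$ the map (\ref{eq!conn}) factors through
$\Tor^{\tS}(G,k)$.

By (\ref{eq!dual}), $B=\Ext_S^{r+1}(\om,S)$. Hence $B$ is perfect, and by
biduality the classes $t_i^*\varepsilon$ minimally generate
$\Ext_S^{r+1}(B,S)\cong\om$. They therefore induce a basis of the dual
space of $\Tor^S_{r+1}(B,k)$. Let $m_1,\dots,m_l$ be the dual basis. For
$\xi\in\bL^{j+1}$, the map (\ref{eq!conn}) followed by
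$\varepsilon\otimes1$ sends $m_i\otimes\xi$ to $\pm\partial_i\xi$. These
elements span $\bL^j$ when $j<l$.
\end{pf}

\subsection{Construction of the complex}

Let ${\bf F}$ be the minimal bigraded free resolution of $G$ over $\tS$.
That of $R$ is ${\bf K}={\bf L}\otimes_S\Lambda$. We apply the horseshoe
lemma to the ideal $G$ of $R\oplus G$, whose quotient is $R$. It gives a
resolution of $R\oplus G$ with terms $C_i=K_i\oplus F_i$ and differential
\[
 d^0(x,f)=(d_Kx,\ \alpha x+d_Ff),\qquad\alpha\colon K_i\to F_{i-1}.
\]

We lift it to a resolution of $U$ by the usual procedure for filtered
modules. Map $C_0=\tS\oplus F_0$ onto $C_{-1}=U$ by sending its basis to
$1,s_1,\dots,s_l$. Suppose that $d$ is defined up to $C_{i-1}$, and that
for every $n$ each cycle of weight at most $n$ in $C_{i-2}$ bounds an
element of weight at most $n$. If $x$ is a basis element of $C_i$ of weight
$n$, then $d(d^0x)$ is a cycle of weight less than $n$. Write it as $dy$
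with $y$ of weight less than $n$, and set $dx=d^0x-y$. The leading form of
a cycle in $C_{i-1}$ is a $d^0$-cycle, hence a $d^0$-boundary. So, by
induction on the weight, the hypothesis now holds for $C_{i-1}$.

We obtain a free resolution ${\bf C}$ of $U$ with
$d=d^0+d^1+d^2+\cdots$, where $d^j$ lowers the weight by $j$. All choices
are made so that $d$ preserves the degree. Denote by
$\beta\colon F_i\to K_{i-1}$ the corresponding component of $d^1$.

\begin{lemma}\label{lem!units}
For $i\ge1$, the map $\alpha\otimes k$ is injective on $L_0\otimes\bL^i$.
The component $F_{r+1+j}\otimes k\to L_r\otimes\bL^j$ of $\beta\otimes k$
is a nonzero scalar multiple of $\gamma_j$.
\end{lemma}

\begin{pf}
The map $\alpha\otimes k$ is the connecting map
$\Tor_i^{\tS}(R,k)\to\Tor_{i-1}^{\tS}(G,k)$. Its composite with the map to
$\Tor_{i-1}^{\tS}(\om,k)$ is (\ref{eq!conn}) for $Y=R$ and $t_j(1)=e_j$. On
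$L_0\otimes\bL^i$ this is $\xi\mapsto\pm\sum_je_j\otimes\partial_j\xi$. It
is injective because the $e_j$ form a basis of $\om\otimes k$.

From $d^0d^1+d^1d^0=0$ we get $d_K\beta+\beta d_F=0$. Thus $\beta$
represents the class in $\Ext^1_{\tS}(G,R)$ of the cocycle
$F_1\to K_0\to R$. This cocycle vanishes in weights at least two. If
$x\in F_1$ has weight one and $d_Fx=(x_1,\dots,x_l)$, then
$dx=d_Fx+\beta x$ maps to zero in $U$. Hence $\beta x=-\sum x_is_i$ in $R$.
So, up to sign, the class is the pullback of (\ref{eq!adj}) along
$G\to\om$. It follows that $\beta\otimes k$ is, up to signs, the composite
\[
 \Tor^{\tS}(G,k)\to\Tor^S(\om,k)\otimes\bL
 \xrightarrow{\,\delta\otimes1\,}\Tor^S(R,k)\otimes\bL,
\]
where $\delta$ is the connecting map of (\ref{eq!adj}). By
Lemma~\ref{lem!trace}, the map
$\delta\colon\Tor^S_{r+1}(\om,k)\to\Tor^S_r(R,k)\cong k$ is
$\varepsilon\otimes k$ up to a nonzero scalar.
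\end{pf}

\begin{theorem}\label{thm!res}
Set $\rho_i=\binom li+b_{i-r-1}$. For every pair $I\subset J$, the complex
${\bf C}$ has a direct summand ${\bf C}'$ which is a free resolution of $U$
over $\tS$, with
\begin{equation}\label{eq!main}
 \sum_i(\rank C'_i)\,u^i
 =(1+u)^lP_R(u)+P_G(u)-(1+u)\sum_{i\ge1}\rho_iu^{i-1}.
\end{equation}
\end{theorem}

\begin{pf}
Fix $i\ge1$. Lemma~\ref{lem!units} gives two square submatrices of
$d\colon C_i\to C_{i-1}$ that are invertible over $k$. The first has size
$\binom li$, and goes from $L_0\otimes\Lambda^i$ to basis elements of
$F_{i-1}$ of weight $i$. The second has size $b_{i-r-1}$, and goes from
basis elements of $F_i$ of weight $i-r$ to basis elements of
$L_r\otimes\Lambda^{i-r-1}$.

Comparing weights, and using that $d^0$ has no component from ${\bf F}$ to
${\bf K}$, we see that both have entries in $S$. They are homogeneous, so
they are invertible over $S$. Since $d$ does not raise the weight, the block
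from the columns of the second to the rows of the first is zero. Together
they thus give an invertible submatrix of size $\rho_i$.

The basis elements of $C_i$ chosen as columns lie in $L_0\otimes\Lambda^i$,
or in $F_i$ with weight $i-r$. Those chosen as rows for the next
differential lie in $L_r\otimes\Lambda^{i-r}$, or in $F_i$ with weight
$i+1$. These two sets are disjoint. Cancelling an invertible block of one
differential only deletes the corresponding rows or columns of its two
neighbours. So we can cancel all the blocks, and ${\bf C}'$ is what remains.
\end{pf}

\subsection{Minimality}

Define the {\em intrinsic degree} of an element of weight $n$ as its degree
minus $n\kappa$. If $G=\Omega$, the intrinsic degrees in ${\bf F}$ and
$\Lambda$ do not depend on $I$.

\begin{lemma}\label{lem!min}
Suppose that the intrinsic degrees of all the basis elements of ${\bf F}$
and $\Lambda$ lie in one interval of length $c$, and that $I$ is generated
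in degrees greater than $c$. Then ${\bf C}'\otimes k$ has zero differential.
\end{lemma}

\begin{pf}
For $p\ge1$ the basis elements of $L_p$ have degree greater than $c$; in
particular $\kappa>c$. By self-duality, for $p<r$ they have degree less
than $\kappa-c$. A basis element of ${\bf C}$ has degree
$\lambda+n\kappa+e$. Here $n$ is its weight, $e$ lies in the given
interval, and $\lambda\in[0,\kappa]$ is the degree of its factor in
${\bf L}$, or $0$ for an element of ${\bf F}$.

A nonzero entry of $d\otimes k$ from $(\lambda,n,e)$ to $(\lambda',n',e')$
belongs to $d^{n-n'}$ and satisfies
\[
 |\lambda'-\lambda-(n-n')\kappa|\le c.
\]
This excludes $n-n'\ge2$. If $n=n'$, the entry belongs to $\alpha$, because
${\bf K}$ and ${\bf F}$ are minimal. Then $\lambda'=0$ and $\lambda\le c$,
so its source lies in $L_0\otimes\Lambda$. If $n-n'=1$, then
$\lambda'\ge\kappa-c$ and $\lambda\le c$. So the target lies in
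$L_r\otimes\Lambda^{n-1}$, and the source lies in ${\bf F}$ or in
$L_0\otimes\Lambda^n$. The latter has the wrong homological degree, as
$r\ge1$.

Thus $d\otimes k$ consists of just the two blocks of
Lemma~\ref{lem!units}, and has rank exactly $\rho_i$ on $C_i\otimes k$.
\end{pf}

For generically Gorenstein $J$, define the $b_j$ with $\Omega$ in place of
$G$, and put
\[
 \Theta_J(u)=P_\Omega(u)
 -(1+u)\sum_{i\ge1}\Big(\binom li+b_{i-r-1}\Big)u^{i-1}.
\]
This series depends only on $J\subset S$.

\begin{theorem}\label{thm!main}
Let $J$ be generically Gorenstein.
\begin{enumerate}
\item[(a)] If $\om$ has quadratic type, then for every $I$ we have,
coefficient by coefficient,
\begin{equation}\label{eq!bound}
 P_U(u)\le(1+u)^lP_R(u)+\Theta_J(u).
\end{equation}
\item[(b)] If moreover $S$ is local and $I\subset\m J$ is a complete
intersection, then equality holds for a suitable choice of the lifts $s_i$.
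\item[(c)] Let $S$ be a positively graded polynomial ring over a field, and
let $\om$ have quadratic type off the vertex. There is an integer $d_J$
such that equality holds in {\rm(\ref{eq!bound})} for every $I$ generated
in degrees at least $d_J$.
\end{enumerate}
\end{theorem}

\begin{pf}
Part (a) follows from Theorems~\ref{thm!gr} and~\ref{thm!res}. In (c),
$\kappa$ is at least the initial degree of $I$, so $G=\Omega$ for large
$d_J$ by Theorem~\ref{thm!gr}. The resolution of $\Omega$ is finite, so
Lemma~\ref{lem!min} applies for large $d_J$.

For (b), write $J=(w_1,\dots,w_m)$ and $I=(v_1,\dots,v_r)$, where
$v_i=\sum a_{ij}w_j$ with $a_{ij}\in\m$. Let $S^g=S[x_{ij}]$, with $S$ in
degree zero and the $x_{ij}$ in degree one. Set $v_i^g=\sum x_{ij}w_j$. The
$v_i^g$ and the $x_{ij}-a_{ij}$ together form a regular sequence locally at
$(\m,x_{ij})$. So the homogeneous ideal $I^g=(v_1^g,\dots,v_r^g)$ is a
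complete intersection. For the pair $I^g\subset JS^g$,
Theorem~\ref{thm!gr} gives $G^g=\Omega\otimes_SS^g$. Hence
Lemma~\ref{lem!min} applies with $c=0$, and $U^g$ has a resolution with the
required ranks and with entries in $(\m,x_{ij},T_i)$.

Now specialise by $x_{ij}\mapsto a_{ij}$. The functors
$\Tor^{S^g}_{>0}(-,S)$ vanish on $R^g$ and on $G^g$, hence on $U^g$. So the
resolution specialises to one of $U'=U^g\otimes_{S^g}S$ with entries in
$(\m,T_i)$, and $U'$ has associated graded ring $R\oplus\Omega$.

A comparison map from the Koszul complex of the $v_i^g$ to
${\bf M}\otimes S^g$ specialises to one for the $v_i$. Therefore the
presentation (\ref{eq!linear}) gives $N^g\otimes_{S^g}S=N$, and we take the
specialised lifts as the $s_i$. In particular $U'$ is a quotient of $V$. It
has no $\Sigma$-torsion, because $R\oplus\Omega$ has none, so it is a
quotient of $U$. The map $U\to U'$ induces the identity of
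$R\oplus\Omega$, hence is an isomorphism.
\end{pf}

\section{Types II, III and IV}\label{sec!types}

If $\om$ is perfect and $\Omega$ has projective dimension at most $r+l$,
then Lemma~\ref{lem!b} gives $\Theta_J=P_\Omega-\Delta_{l,r}$, where
\[
 \Delta_{l,r}(u)=(1+u)\Big(\frac{(1+u)^l-1}{u}+u^r\big((1+u)^l-u^l\big)\Big).
\]

\subsection{Types II and IV}

In these types the normalisation $B$ of $A$ is Gorenstein and agrees with
$A$ in codimension one, so that $\om=\om_B\cong B$.

\begin{theorem}\label{thm!types}
Let $J$ be unmixed, and let $B$ be a finite extension of $A$ inside its
total quotient ring. Suppose that $B$ is a perfect $S$-module, and that
$\om$ is a free $B$-module on a homogeneous element $e_1$. Then, for every
$I$, the ideal of $U$ is generated by $I$, the linear equations and
$\binom l2$ quadratic equations. The ring $U$ has a free resolution of
length $r+l$ whose ranks are the coefficients of
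\begin{equation}\label{eq!types}
 (1+u)^lP_R(u)+(1+u)^{l-1}P_B(u)-\Delta_{l,r}(u).
\end{equation}
These are the Betti numbers of $U$ in cases (b) and (c) of
Theorem~\ref{thm!main}.
\end{theorem}

\begin{pf}
The ideal $J$ is generically Gorenstein, and $\om^n=Be_1^n$. Complete $e_1$
to a minimal generating set $e_i=t_ie_1$, and write
$t_it_j=\sum_mc_{ijm}t_m$ with $c_{ijm}\in S$. The quadrics
\[
 T_iT_j-T_1\sum_mc_{ijm}T_m,\qquad2\le i\le j\le l,
\]
lie in $\cK$. Modulo them, a form of weight $n$ equals $T_1^{n-1}$ times a
linear form. It vanishes in $\om^n$ only if that linear form vanishes in
$\om$. So the quadrics generate $\cK$, and Theorem~\ref{thm!gr} applies.

The element $T_1$ is regular on $\Omega$, and $\Omega/T_1\Omega=\om\cong B$.
Hence ${\bf F}/T_1{\bf F}$ is the tensor product of ${\bf E}$ with the
Koszul complex of $T_2,\dots,T_l$. Thus $P_\Omega=(1+u)^{l-1}P_B$, of
degree $r+l$. Now use Theorems~\ref{thm!res} and~\ref{thm!main}.
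\end{pf}

The equations are given by (\ref{eq!linear}) and Remark~\ref{rem!quad}. For
$l=1$, (\ref{eq!types}) gives the ranks of the Kustin--Miller complex, for
instance $1,9,16,9,1$ for Tom and Jerry.

\begin{exa} (Type II)
Take $n\ge2$ and $q\ge1$. In \cite{P2}, read over a field, $A$ is generated
inside $B=k[t,x_1,\dots,x_n]$ by $z=t^{q+1}$ and the $a_{ij}=t^{i-1}x_j$
with $1\le i\le q+1$, possibly with free variables added. Here $l=q+1$ and
$r=nq-1$. The Koszul complex of the $nq$ elements $a_{i+1,j}-ta_{ij}$ over
$S[t]/(t^{q+1}-z)$ is a minimal $S$-free resolution of $B$, so
$P_B=(q+1)(1+u)^{nq}$. For a complete intersection $I$,
(\ref{eq!types}) becomes
\[
 (q+2)(1+u)^{q(n+1)}-\Delta_{q+1,nq-1}(u).
\]
These are the Betti numbers of the generic complete intersection Type II
unprojection of \cite{P2}, Section~3.1. Indeed, its generic coefficients
can be given arbitrarily large degree, so Lemma~\ref{lem!min} applies. For
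$q=1$ and $n=2,3$ we get $1,5,5,1$ and $1,9,16,9,1$.
\end{exa}

\begin{exa} (Type IV)
In the two examples of \cite{R} we have $l=3$, $P_R=(1+u)^r$ and
$P_B=3(1+u)^{r+1}$, with $r=1$ and $r=2$. The ranks are $1,9,16,9,1$ and
$1,14,35,35,14,1$, which agrees with the 9 and 14 equations found there.

Reid leaves untreated the ``ideal case'', in which $A\subset B=k[p,q]$ is
generated by the seven monomials of degrees two and three. Here $l=3$ and
$r=4$, and $\Tor^S(B,k)$ is the Koszul homology of these monomials on $B$.
For the three quadrics, $H_0$ and $H_1$ have length three and the rest
vanishes. The cubics lie in the ideal of the quadrics, so $P_B=3(1+u)^5$.
After localising at the origin, every complete intersection
$I\subset\m J$ therefore has an unprojection with Betti numbers
\[
 1,\ 22,\ 80,\ 139,\ 139,\ 80,\ 22,\ 1.
\]
\end{exa}

\subsection{Type III}

Let $J$ be generated by the minors of a $2\times3$ matrix of linear forms
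defining a cubic scroll, together with $r-1$ further variables. Then $l=2$.
Modulo those variables, $\om$ is the cokernel of the matrix, and
$\Sym_+\om$ is the cokernel of the $2\times4$ matrix obtained by adding the
column $(T_2,-T_1)^t$.

The larger matrix defines a quartic scroll. So its cokernel is resolved by
the Buchsbaum--Rim complex (\cite{Ei}, Theorem~A2.10), and its only
associated prime is the ideal of that scroll, which meets $S$ in $J$. Hence
$\cK=0$, and for every $I$ the ranks of ${\bf C}'$ are given by
\begin{equation}\label{eq!three}
 (1+u)^2P_R(u)+(2+4u+4u^2+2u^3)(1+u)^{r-1}-\Delta_{2,r}(u).
\end{equation}
For $r=1$ they are $1,3,3,1$, as in the classical projection of an
intersection of three quadrics from a line.

\section{Final comments on the hypotheses}\label{sec!final}

One would like Theorem~\ref{thm!main}(c) to hold for every reduced divisor,
perhaps with another series in place of $\Theta_J$. This is false.

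\begin{exa}
Let $S=k[x,y,z,a,b,c]$ and $J=(yz,xz,xy)$. Then $l=2$. With $T_3=-T_1-T_2$,
the Hilbert--Burch matrix gives $\Sym_A\om=A[T_1,T_2]/(xT_1,yT_2,zT_3)$.
Its part of positive degree in $x,y,z$ is torsion free. Restricting the
part of degree zero to the three components, we see that $\cK$ is generated
by the single cubic $T_1T_2T_3$. For $I=(f_1yz+f_2xz+f_3xy)$, the linear
equations give
\[
 V=\tS/(xT_1-f_1,\ yT_2-f_2,\ zT_3-f_3).
\]
Fix $n\ge2$, and consider two hypersurfaces of degree $n+2$.

First take $(f_1,f_2,f_3)=(a^n,b^n,c^n)$. Then $V$ is free over
$k[x,y,z,T_1,T_2]$, so $xy$ is $V$-regular. The $\Sigma$-torsion of $V$ is
killed by a power of $J$, because $V$ agrees with $R$ away from $\Spec A$.
Hence $U=V$, a complete intersection with three equations.

Next take $(f_1,f_2,f_3)=(xa^{n-1},0,0)$, and put $t=T_1-a^{n-1}$. The
element $tT_2T_3$ of $V$ is killed by $x+y+z\in\Sigma$, so it is an equation
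of $U$ with leading form $T_1T_2T_3$. Hence $G=\Omega$, and by
Theorem~\ref{thm!gr} the ideal of $U$ is $(xt,\,yT_2,\,zT_3,\,tT_2T_3)$.
These are monomials in the regular sequence $x,y,z,t,T_2,T_3$, and none
divides another, so all four are needed.

Thus $J$ and the graded Betti numbers of $R$ do not determine those of $U$,
however large $n$ is. In the first case $G\ne\Omega$, so
Theorem~\ref{thm!gr} fails as soon as one cubic relation is allowed.
\end{exa}

\begin{rem}
Minimality needs some condition on $I$. In the rolling factors example of
\cite{P4}, Section~7.1, the ideals $I$ and $J$ share three minimal
generators. The Betti numbers there are $1,10,19,19,10,1$, while
(\ref{eq!three}) gives $1,12,29,29,12,1$. We have not characterised the
pairs for which ${\bf C}'$ is minimal.
\end{rem}

\begin{rem}
The higher differentials of ${\bf C}$ are obtained by successive liftings,
as are those of \cite{KM}. We do not have closed formulas for them in the
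manner of Theorem~\ref{thm!closed}.
\end{rem}

\end{document}
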